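\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\operatorname{SU}(2)}
\newcommand{\SO}{\operatorname{SO}(3)}
\newcommand{\Pin}{\operatorname{Pin}(2)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Dense Orbits for the One-Holed Torus]{Dense Orbits on the Moduli Spaces of the One-Holed Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a torus with one hole and $\Gamma$ its mapping class group.
Previte and Xia proved that a representation $\pi_1(M)\to\SU$ with dense
image has a dense $\Gamma$-orbit in its relative character variety.
We give a short proof that uses neither the classification of solutions
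of trigonometric Diophantine equations nor Galois conjugation.
It rests on an elementary fact about rotations $a,b\in\SO$: if $a$ has
finite order $q$ and every element of the coset $b\langle a\rangle$ has
order at most $q$, then $a$ and $b$ generate a finite group.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact oriented surface of genus one with a single boundary
circle, and let $K\in\pi_1(M)$ be the class of that circle. Prescribing the
boundary holonomy of a flat $\SU$-connection on $M$, up to conjugacy,
amounts to choosing its trace $k\in[-2,2]$.

\begin{defin}
The relative character variety of level $k$ is the space
$$
E_k=\{\sigma\in\Hom(\pi_1(M),\SU) : \tr\sigma(K)=k\}/\SU ,
$$
where $\SU$ acts by conjugation.
\end{defin}

The mapping class group $\Gamma$ of $M$, relative to the boundary, acts on
$\pi_1(M)$ by automorphisms that fix $K$. It therefore acts on each $E_k$ by
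homeomorphisms. For $-2<k<2$ the space $E_k$ is a sphere with an invariant
area form, and Goldman \cite{Go} proved that the action is ergodic. Thus almost
every orbit is dense. Some orbits are finite, for instance those of
representations with finite image. This paper gives a new proof of the
following criterion, which is the main theorem of \cite{PX}.

\begin{thm}[Previte, Xia]\label{thm:main}
Let $\sigma:\pi_1(M)\to\SU$ be a homomorphism with dense image, and let
$k=\tr\sigma(K)$. Then $\Gamma\cdot[\sigma]$ is dense in $E_k$.
\end{thm}

The earlier arguments known to us treat infinite and finite orbits
separately. Infinite orbits are shown to be dense in \cite[\S4]{PX};
see \cite{CL} for the four-holed sphere. The harder task is to exclude
finite orbits, and this has been done in two ways.

The first way is to solve the cosine equations that a finite orbit must
satisfy. Previte and Xia take the solutions from a theorem of Conway and
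Jones \cite{CJ} and examine them case by case. Dubrovin and Mazzocco
\cite{DM}, in the equivalent setting of triples of reflections, use a method
of Gordan \cite{Gor}.

The second and shorter way is due to Vinberg \cite[\S1.4.2]{DM}. One proves
that the representation is integral over a number field, and then that each
of its Galois conjugates is again unitary. Finiteness of the image follows
from the finiteness of the set of integers of that field with bounded
conjugates. Versions of this argument appear in the work of Michel \cite{Mi}
and of Patel, Shankar and Whang \cite{PSW}. Biswas, Gupta, Mj and Whang
\cite{BGMW} build on the latter to classify finite orbits in all positive
genera.

The proof below needs no algebraic number theory and no list of cosine
identities. It does not use trace coordinates or leave the group $\SU$.
Beyond elementary trigonometry, it relies only on the classical presentations
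of the three polyhedral groups.

There are two steps. Regard a representation as a pair of matrices $(A,B)$,
and consider the order of $A$ in $\SO$ as the pair runs through an orbit.
If this order is unbounded, the orbit is dense (Section~\ref{sec:dense}).
Otherwise we choose a pair for which it is largest. Then no $BA^n$ has larger
order than $A$, and this condition on a single coset already forces the image
to be finite (Section~\ref{sec:coset}). The reason is that a nonzero trace of
an element of small order cannot be close to zero. Looking at the traces
of the $BA^n$ that are nearest to zero, we find an element of order $2$
and then one of order $3$.

The description of the Dehn twists as rotations is Goldman's \cite{Go}, and
the first step is a shortened form of the argument in \cite[\S4]{PX}.
The new ingredient is the second step, Proposition~\ref{prop:coset}, which we
have not found in the literature.

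\section{Polar Coordinates on the Moduli Space}

The group $\pi_1(M)$ is free on two generators $X,Y$ with
$K=XYX^{-1}Y^{-1}$. We identify $\sigma$ with the pair
$(A,B)=(\sigma(X),\sigma(Y))$ and write $[A;B]$ for its conjugacy class.
Representations in the same $\Gamma$-orbit have conjugate images.
The group $\Gamma$ contains two Dehn twists, which act by
$$
\tau_X[A;B]=[A;BA],\qquad \tau_Y[A;B]=[AB;B].
$$
For every $n\in\Z$,
\begin{equation}\label{eq:coset}
\tau_Y\bigl(\tau_X^{\,n-1}[A;B]\bigr)=[ABA^{n-1};BA^{n-1}]=[BA^n;A^{-1}BA^n].
\end{equation}
So each $BA^n$ is the first entry of a pair whose class lies in the orbit
of $[A;B]$.

After a conjugation, any pair has the form
\begin{equation}\label{eq:normal}
A=D(\theta):=\begin{pmatrix}e^{i\theta}&0\\0&e^{-i\theta}\end{pmatrix},
\qquad
B=\begin{pmatrix}\rho e^{i\phi}&v\\-\bar v&\rho e^{-i\phi}\end{pmatrix},
\end{equation}
with $0\le\theta\le\pi$, $\rho\ge0$ and $\rho^2+|v|^2=1$. Multiplying out gives
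\begin{align}
\tr(BA^n)&=2\rho\cos(\phi+n\theta),\label{eq:trace}\\
k=\tr(ABA^{-1}B^{-1})&=2-4(1-\rho^2)\sin^2\theta.\label{eq:k}
\end{align}

Fix $-2<k<2$, and put $R=\sqrt{k+2}$ and $x=\tr A=2\cos\theta$.
Equation \eqref{eq:k} says that $|x|\le R$ and
$$
\rho=\rho(x):=\sqrt{\frac{R^2-x^2}{4-x^2}}.
$$
Conjugation by diagonal matrices changes the argument of $v$ at will and
changes nothing else. Hence $[A;B]$ depends only on $x$ and $\phi$, and we
denote it by $P(x,\phi)$. The map
$$
P:[-R,R]\times\R/2\pi\Z\longrightarrow E_k
$$
is onto. It is continuous, as one sees by taking $v=\sqrt{1-\rho^2}$.
The upper left entry of $BA$ is $\rho e^{i(\phi+\theta)}$, so
\begin{equation}\label{eq:twist}
\tau_X P(x,\phi)=P(x,\phi+\theta),\qquad \theta=\arccos(x/2).
\end{equation}

\section{The Exceptional Subgroups}

Let $\Pin$ be the group of all diagonal and antidiagonal matrices in $\SU$.
It is a proper closed subgroup. We call a pair $(A,B)$ \emph{degenerate} if
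$\langle A,B\rangle$ is conjugate to a subgroup of $\Pin$. This property is
constant along $\Gamma$-orbits.

\begin{prop}\label{prop:nondeg}
If the pair \eqref{eq:normal} is nondegenerate, then $0<\theta<\pi$,
$0<\rho<1$ and $-2<k<2$.
\end{prop}

\begin{proof}
If $A=\pm I$, then diagonalizing $B$ puts both matrices in $\Pin$.
If $\rho$ is $0$ or $1$, they are in $\Pin$ already.
The bounds on $k$ now follow from \eqref{eq:k}.
\end{proof}

For $g\in\SU$, let $\bar g$ be its image in $\SO=\SU/\{\pm I\}$, and let
$\ord(g)\in\{1,2,\dots,\infty\}$ be the order of $\bar g$. Thus
$\ord(D(\theta))$ is the order of $\theta$ in $\R/\pi\Z$.

If $\ord(g)=r$ is finite, then $g$ is conjugate to $D(l\pi/r)$ for an integer
$0\le l\le r$. Setting $j=|r-2l|$, we get
\begin{equation}\label{eq:finite}
|\tr g|=2\sin\frac{j\pi}{2r},\qquad 0\le j\le r,\qquad j\equiv r \pmod 2 .
\end{equation}

We shall recognize finite groups by the following classical fact
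\cite[\S6.4]{CM}.

\begin{thm}\label{thm:poly}
For $q=3,4,5$, the group
$$
\Delta_q=\langle a,b\mid a^q=b^2=(ba)^3=1\rangle
$$
is finite, of order $12$, $24$, $60$ respectively.
\end{thm}

\section{Rotations of Large Order and Dense Orbits}\label{sec:dense}

Let $\mathcal O\subset E_k$ be the orbit of a nondegenerate pair. Its closure
$Z$ is $\Gamma$-invariant. Put
$$
T=\{\tr A : [A;B]\in Z\}\subset[-R,R].
$$
By \eqref{eq:coset}, $T$ contains $\tr(BA^n)$ whenever $[A;B]\in Z$ and
$n\in\Z$.

\begin{prop}\label{prop:circle}
If $x$ is an accumulation point of $T$, then $P(x,\psi)\in Z$ for every $\psi$.
\end{prop}

\begin{proof}
Choose points $P(x_i,\phi_i)\in Z$ with the $x_i$ distinct and tending to $x$.
The angles $\theta_i=\arccos(x_i/2)$ are distinct. Since $\R/2\pi\Z$ has only
finitely many elements of each finite order, the orders of the $\theta_i$
(which may be infinite) tend to infinity. Hence there are integers $n_i$
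with $\phi_i+n_i\theta_i\to\psi$ in $\R/2\pi\Z$. By \eqref{eq:twist}, the points
$P(x_i,\phi_i+n_i\theta_i)$ lie in $Z$, and they converge to $P(x,\psi)$.
\end{proof}

\begin{prop}\label{prop:dense}
If $\sup\{\ord(A):[A;B]\in\mathcal O\}=\infty$, then $Z=E_k$.
\end{prop}

\begin{proof}
Given an integer $N\ge1$, take $[A;B]\in\mathcal O$ of the form
\eqref{eq:normal} with $\ord(A)>N$. The angles $\phi+n\theta$ meet every open
arc of length $\pi/N$ in $\R/\pi\Z$, in particular the arc
$(\pi/2,\,\pi/2+\pi/N)$. Since $0<\rho<1$, formula \eqref{eq:trace} gives an $n$
with
$$
0<|\tr(BA^n)|<2\pi/N .
$$
Thus $0$ is an accumulation point of $T$. By Proposition~\ref{prop:circle},
$Z$ contains $P(0,\psi)$ for every $\psi$.

The second entry of $P(0,\psi)$ has trace $2\rho(0)\cos\psi=R\cos\psi$.
Therefore $T=[-R,R]$. Every point of this interval is an accumulation point,
so Proposition~\ref{prop:circle} now gives $Z=E_k$.
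\end{proof}

\section{Cosets of Bounded Order}\label{sec:coset}

\begin{prop}\label{prop:coset}
Let $(A,B)$ be a nondegenerate pair with $q=\ord(A)$ finite. Suppose that
$\ord(BA^n)\le q$ for all $n\in\Z$. Then $3\le q\le5$, and
$\langle\bar A,\bar B\rangle$ is a quotient of $\Delta_q$.
In particular, $\langle A,B\rangle$ is finite.
\end{prop}

\begin{proof}
Put the pair in the form \eqref{eq:normal}. By Proposition~\ref{prop:nondeg},
$q\ge2$ and $0<\rho<1$. The images of $A$ and $D(\pi/q)$ generate the same cyclic
subgroup of $\SO$, so we may assume that $\theta=\pi/q$.

\smallskip
\emph{Step 1: the coset contains an element of order $2$.}
Choose $n$ so that $\phi+n\pi/q$ is within $\pi/(2q)$ of $\pi/2$.
By \eqref{eq:trace},
$$
|\tr(BA^n)|\le2\rho\sin\frac{\pi}{2q}<2\sin\frac{\pi}{2q}.
$$
By \eqref{eq:finite}, an element of order at most $q$ with nonzero trace has
$|\tr|\ge2\sin(\pi/(2q))$. Hence $\tr(BA^n)=0$. We replace $B$ by $BA^n$, which
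changes neither $\rho$ nor the coset. Now $B^2=-I$ and $\cos\phi=0$, so
\begin{equation}\label{eq:sine}
|\tr(BA^n)|=2\rho\,\Bigl|\sin\frac{n\pi}{q}\Bigr|\qquad(n\in\Z).
\end{equation}

\smallskip
\emph{Step 2: the element $BA$.}
Let $m=\ord(BA)\le q$. Using \eqref{eq:finite}, write $|\tr(BA)|=2\sin\alpha$
with $\alpha=h\pi/(2m)$. By \eqref{eq:sine}, $\sin\alpha=\rho\sin(\pi/q)$, so
$0<\alpha<\pi/q$. This means $0<h<2m/q\le2$. Hence $h=1$, and
$$
\alpha=\frac{\pi}{2m},\qquad m\text{ is odd},\qquad m\le q<2m .
$$
As $q\ge2$, we have $m\ne1$. If $m=3$, then $3\le q\le5$, and $a=\bar A$,
$b=\bar B$ satisfy the relations of $\Delta_q$, so we are done.
From now on assume that $m\ge5$. Then $q\ge5$ as well.

\smallskip
\emph{Step 3: the element $BA^2$.}
Let $r=\ord(BA^2)\le q$. Using \eqref{eq:finite}, write
$|\tr(BA^2)|=2\sin\beta$ with $\beta=j\pi/(2r)$ and $j\equiv r\pmod2$.
Put $c=2\cos(\pi/q)$. By \eqref{eq:sine}, $\sin\beta=c\sin\alpha$.
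Since $1<c<2\cos\alpha$ and $(\sin t)/t$ decreases on $(0,\pi)$,
$$
\sin(c\alpha)<c\sin\alpha=\sin\beta<\sin(2\alpha).
$$
The three angles lie in $[0,\pi/2]$, so $c<\beta/\alpha<2$.
Now $\beta/\alpha=jm/r$ and $2-c<\pi^2/q^2<10/q^2$. Therefore
$$
0<2r-jm<\frac{10\,r}{q^2}\le\frac{10}{q}\le2 .
$$
The integer $2r-jm$ must equal $1$, and the same inequalities then give
\begin{equation}\label{eq:last}
jm=2r-1,\qquad m^2\le q^2<10\,r,\qquad r\le q\le9 .
\end{equation}
In particular $j$ is odd, and hence so is $r$. Thus $m$ is a divisor of
$2r-1\in\{1,5,9,13,17\}$ with $5\le m\le9$. So $(m,r)$ is $(5,3)$ or $(9,5)$,
and the latter violates $m^2<10\,r$. Hence $r=3$, and $q^2<30$ forces $q=5$.
The elements $a=\bar A^2$ and $b=\bar B$ then generate
$\langle\bar A,\bar B\rangle$ and satisfy the relations of $\Delta_5$.

\smallskip
In both cases $\langle\bar A,\bar B\rangle$ is finite by
Theorem~\ref{thm:poly}, and so is its preimage in $\SU$.
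\end{proof}

Finiteness also holds for degenerate pairs, as stated in the abstract,
although we do not need this. Indeed, two elements $a,b$ of
$\operatorname{O}(2)$ generate a finite group as soon as $a$, $b$ and $ba$ have
finite order.

\section{Proof of Theorem~\ref{thm:main}}

A dense subgroup of $\SU$ is infinite and lies in no conjugate of $\Pin$.
Theorem~\ref{thm:main} is therefore contained in the following statement.

\begin{prop}
Suppose that the image of $\sigma$ is infinite and is not conjugate to a
subgroup of $\Pin$. Then the $\Gamma$-orbit $\mathcal O$ of $[\sigma]$ is dense
in $E_k$, where $k=\tr\sigma(K)$.
\end{prop}

\begin{proof}
Every pair whose class lies in $\mathcal O$ is nondegenerate and generates an
infinite group. Let
$$
q=\sup\{\ord(A):[A;B]\in\mathcal O\}.
$$
Suppose that $q$ is finite, and choose $[A;B]\in\mathcal O$ with $\ord(A)=q$.
By \eqref{eq:coset}, $\ord(BA^n)\le q$ for every $n$.
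Proposition~\ref{prop:coset} then shows that $\langle A,B\rangle$ is finite,
a contradiction. Hence $q=\infty$, and $\mathcal O$ is dense by
Proposition~\ref{prop:dense}.
\end{proof}

\end{document}
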